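\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\cO}{\overline\Omega}
\newcommand{\n}{\mathbf n}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\gG}{\nabla_\Gamma}
\newcommand{\LB}{\Delta_\Gamma}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\mo}{m_\Omega}
\newcommand{\mg}{m_\Gamma}
\newcommand{\Vk}{\mathcal V^\kappa}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L^2}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
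\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{\bfseries Phase-field dynamics with degenerate mobilities:\\
Global weak solutions of the Cahn--Hilliard equation with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a binary mixture, the mobility is expected to vanish in the pure phases. For the Cahn--Hilliard equation with Neumann boundary conditions, weak solutions with such a degenerate mobility were constructed by Elliott and Garcke in 1996. In contrast, the existence theory for dynamic boundary conditions of Cahn--Hilliard type has required strictly positive mobilities. We prove the existence of global weak solutions in two and three dimensions when both the bulk and the surface mobility degenerate like $1-u^2$. The result covers the Goldstein--Miranville--Schimperna model, the Liu--Wu model and the reaction rate dependent models between them, with logarithmic or smooth potentials and arbitrary initial data of finite energy. Solutions are first constructed for finite, positive reaction rates. The two limit models are then reached by means of a tangential estimate that needs no entropy and does not depend on the rate. For positive or infinite rates we also obtain $H^2$-regularity up to the boundary and treat stronger degeneracies. An example shows that the corresponding $H^2$-estimate is false for the Liu--Wu model.
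\end{abstract}

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} describes how a mixture of two materials separates into almost pure phases. In a bounded domain $\Om\subset\R^d$, $d\in\{2,3\}$, with boundary $\Ga$ and outer unit normal $\n$, it takes the form
\begin{equation}\label{CH}
\partial_tu=\Div\big(\mo(u)\nabla\mu\big),\qquad \mu=-\Delta u+F'(u)\qquad\text{in }Q_T:=\Om\times(0,T).
\end{equation}
The phase-field $u$ is the difference of the two concentrations, so that $u=\pm1$ in the pure phases, and $\mu$ is the chemical potential. Thermodynamics suggests the logarithmic potential
\begin{equation}\label{LOG}
F(r)=\vartheta\Psi(r)-\frac{\vartheta_c}{2}r^2,\qquad
\Psi(r):=\frac12\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big],
\end{equation}
together with the \emph{degenerate mobility} $\mo(r)=1-r^2$. The degeneracy changes the dynamics substantially. For instance, at low temperatures it formally leads to interface motion by surface diffusion \cite{CEN}.

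Under the Neumann conditions $\dn u=\mo(u)\dn\mu=0$, global weak solutions were constructed by Elliott and Garcke \cite{EG}. Other constructions and extensions, with Neumann or periodic conditions, can be found in \cite{ADG,CGR,DD,LMS}. The main tool in \cite{EG} is an entropy estimate of the type introduced by Bernis and Friedman \cite{BF}: testing \eqref{CH} with $H'(u)$, where $H''=1/\mo$, bounds $u$ in $L^2(0,T;H^2(\Om))$.

\paragraph{Dynamic boundary conditions.}
Interactions between the mixture and the wall are modelled by the total free energy
\begin{equation}\label{EN}
E(u)=\iO\frac12|\nabla u|^2+F(u)\,dx+\iG\frac\kappa2|\gG u|^2+G(u)\,d\Ga
\end{equation}
with a surface potential $G$ and $\kappa\ge0$. We study the system
\begin{subequations}\label{SYS}
\begin{alignat}{2}
&\partial_tu=\Div\big(\mo(u)\nabla\mu\big),\qquad \mu=-\Delta u+F'(u)&&\quad\text{in }Q_T,\\
&\partial_tu=\Div_\Ga\big(\mg(u)\gG\theta\big)-\beta\mo(u)\dn\mu&&\quad\text{on }\Sigma_T:=\Ga\times(0,T),\\
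&\theta=-\kappa\LB u+G'(u)+\dn u&&\quad\text{on }\Sigma_T,\\
&L\,\mo(u)\dn\mu=k(u)(\beta\theta-\mu)&&\quad\text{on }\Sigma_T,\label{ROB}\\
&u(0)=u_0&&\quad\text{in }\cO.
\end{alignat}
\end{subequations}
Here $\theta$ is the surface chemical potential, $\beta\neq0$, and $k(u)/L$ is the rate at which the bulk and the surface exchange material. For $L=0$, condition \eqref{ROB} means $\mu=\beta\theta$, and \eqref{SYS} is the model of Goldstein, Miranville and Schimperna \cite{GMS} (the \emph{GMS model}). For $L=\infty$ it means $\mo(u)\dn\mu=0$, which gives the model of Liu and Wu \cite{LW} (the \emph{LW model}).

The Robin coupling with $0<L<\infty$ was introduced by Knopf, Lam, Liu and Metzger \cite{KLLM}. Their condition corresponds to $k=\mo$, and $k\equiv1$ is also in use. They observed that $L$ enters the gradient flow structure only through the metric. For constant mobilities and potentials of polynomial growth, they derived estimates that are uniform in $L$ and recovered the GMS model and the LW model as limits.

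Singular potentials are treated in \cite{CF,CFW,LvWu}, and non-constant mobilities for all $L\in[0,\infty]$ in \cite{KS1,KS2}. We refer to \cite{KPSY,Stange} for recent work on convective and hydrodynamic versions, and to \cite{Wu} for a survey. As far as we know, every existence result for \eqref{SYS} assumes that the mobilities are bounded away from zero.

The obstruction can be seen in the entropy estimate. It relies on the identity
\begin{equation}\label{OBS}
\iO\nabla\mu\cdot\nabla u\,dx=\iO|\Delta u|^2+F''(u)|\nabla u|^2\,dx+\iG\big(\mu-F'(u)\big)\dn u\,d\Ga .
\end{equation}
The last term vanishes under Neumann conditions. In \eqref{SYS} it does not, and a degenerate dissipation gives no bound on the trace of $\mu$. Moreover, $\mu$ and $\theta$ do not appear as functions in the weak formulation of \cite{EG}, so that even the meaning of \eqref{ROB} has to be clarified.

\paragraph{Results.}
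Consider mobilities comparable to $1-u^2$ and let $\kappa>0$. We prove that \eqref{SYS} has a global weak solution for every $L\in[0,\infty]$ and every initial datum of finite energy with $|u_0|\le1$ (Theorems~\ref{THM:EX}, \ref{THM:LW} and~\ref{THM:GMS}). Each of $F$ and $G$ may be logarithmic or smooth, and neither has to dominate the other. The case $\kappa=0$ is included if $G$ is logarithmic.

For $L<\infty$ and $\kappa,\beta,\min k>0$, we also obtain solutions in $L^2(0,T;H^2(\Om))$ in two situations. The first is that of logarithmic potentials. The second is that of smooth potentials and proportional mobilities, which may then vanish to any higher order (Theorems~\ref{THM:REG} and~\ref{THM:GMS}). For $L=\infty$, the $H^2$-norm cannot be estimated by the energy and the entropy (Proposition~\ref{PROP:CE}). We do not address uniqueness, which is listed as open even for Neumann conditions in \cite{CGR}.

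\paragraph{Strategy.}
We take from \cite{KLLM} the idea of solving the problem at a finite reaction rate, by the implicit time discretisation used there and in \cite{GK}, and of reaching both limit models through estimates that do not involve $L$.

The estimate we use comes from moving $u$ along flows that preserve both the volume in $\Om$ and the area on $\Ga$. Such variations respect the trace relation, so no boundary term as in \eqref{OBS} arises. They control tangential derivatives of $\nabla u$, which suffices for H\"older continuity of $u(t)$ on $\cO$. This route to continuity was used by Miranville and Zelik \cite{MZ} for constant mobility, where $\mu$ is bounded in $L^2$. The new point is that the \emph{degenerate} dissipation alone closes the estimate, with the help of an inequality of Lions and Villani \cite{LV}. Second derivatives were also estimated by the dissipation in \cite{CGR}, for a different energy under Neumann conditions in convex domains.

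Once $u(t)$ is continuous, the set $\{|u(t)|<1\}$ is relatively open in $\cO$. In the spirit of \cite{BF,DD}, we define the chemical potentials on this set. There they have traces, and \eqref{ROB} can be imposed. Finally, we show that no material is exchanged through the rest of the boundary.

\paragraph{Structure of this paper.}
Section~2 contains the assumptions and the tools, including a compactness result for the chemical potentials. In Section~3 we construct weak solutions for $0<L<\infty$ and study their regularity. Section~4 treats the limits $L\to\infty$ and $L\to0$. Three auxiliary lemmas are proved in the appendix.

\section{Notation and preliminaries}

\paragraph{Notation.}
We write $\LL:=L^2(\Om)\times L^2(\Ga)$ and $\HH^i:=H^i(\Om)\times H^i(\Ga)$, and $H^{-1}(\Om)$ is the dual of $H^1_0(\Om)$. A function $u\in H^1(\Om)$ is identified with the pair $(u,u|_\Ga)$, and its trace is again denoted by $u$. The measures are omitted from integrals. For a function $u$ with $|u|\le1$ that is clear from the context, $\Om^+$, $\Ga^+$, $Q^+$ and $\Sigma^+$ are the subsets of $\Om$, $\Ga$, $Q_T$ and $\Sigma_T$ on which $|u|<1$.

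\paragraph{Assumptions.}
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^\infty$. Moreover, $T>0$, $\kappa\ge0$ and $\beta\ne0$.
\item\label{A2} $F=F_1+F_2$ and $G=G_1+G_2$, where $F_1,G_1\in C([-1,1])\cap C^2((-1,1))$ are convex and $F_2,G_2\in C^2([-1,1])$.
\item\label{A3} The functions $\mo,\mg,k\in C([-1,1])$ are positive on $(-1,1)$, and $\mo(r)+\mg(r)\le C_0(1-r^2)$ for some $C_0>0$.
\item\label{A4} There is $C_1>0$ such that, for $|r|<1$,
\[
\frac1{\mo(r)}\le C_1\Big(\frac1{1-r^2}+F_1''(r)\Big),\qquad
\frac1{\mg(r)}\le C_1\Big(\frac\kappa{1-r^2}+G_1''(r)\Big).
\]
\end{enumerate}

\begin{remark}
Let $\mo$ and $\mg$ be products of $1-r^2$ with positive continuous functions on $[-1,1]$. If $\kappa>0$, then \eqref{A4} holds for all potentials satisfying \eqref{A2}. Examples are \eqref{LOG}, $\frac14(1-r^2)^2$ and the deep quench potential $\frac12(1-r^2)$. If $\kappa=0$, then \eqref{A4} holds whenever $G$ is of the form \eqref{LOG} with $\vartheta>0$.
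\end{remark}

\paragraph{Preliminaries.}
\begin{enumerate}[label=(P\arabic*),ref=P\arabic*]
\item Let $\Vk:=\{u\in H^1(\Om):u|_\Ga\in H^1(\Ga)\}$ with the norm of $\HH^1$ if $\kappa>0$, and $\Vk:=H^1(\Om)$ if $\kappa=0$. We set
\[
q(u,w):=\iO\nabla u\cdot\nabla w+\kappa\iG\gG u\cdot\gG w,\qquad \K:=\{u\in\Vk:|u|\le1\},
\]
and $q(u):=q(u,u)$. On $\K$, the functional $E-\frac12q$ is bounded, and it is continuous with respect to the norm of $\LL$.

\item\label{P2} Let $\X$ be the space of all $X\in C^\infty(\cO;\R^d)$ with
\[
\Div X=0\ \text{ in }\Om,\qquad X\cdot\n=0\ \text{ and }\ \Div_\Ga X=0\ \text{ on }\Ga .
\]
The flow of such a field consists of diffeomorphisms of $\cO$ that preserve both $dx$ and $d\Ga$. We write $Xu:=X\cdot\nabla u$. Fix $\varrho\in C^\infty(\cO)$ with $\varrho=\operatorname{dist}(\cdot,\Ga)$ near $\Ga$ and put
\[
X_{ij}:=\partial_i\varrho\,e_j-\partial_j\varrho\,e_i .
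\]
These fields are divergence free and orthogonal to $\nabla\varrho$. Differentiating the orthogonality relation along $\nabla\varrho$ gives $\n\cdot\dn X_{ij}=0$ on $\Ga$, so that $X_{ij}\in\X$. Near $\Ga$ we have $e_j-\partial_j\varrho\nabla\varrho=\sum_i\partial_i\varrho\,X_{ij}$. Hence the $X_{ij}$ generate all derivatives along the level sets of $\varrho$ near $\Ga$. If $\varrho$ is replaced by a function in $C_c^\infty(\Om)$ that equals $x_i$ on $\Om'\Subset\Om$, where $i\ne j$, we obtain a field in $\X$ that equals $e_j$ on $\Om'$.

\item\label{P3} For $u\in\K\cap C(\cO)$ let $P(u):=\{x\in\cO:|u(x)|<1\}$. We call functions $\mu$ on $P(u)\cap\Om$ and $\theta$ on $P(u)\cap\Ga$ the \emph{local chemical potentials} of $u$ if, for all $\zeta\in C^\infty(\cO)$ with support in $P(u)$, we have $(\zeta\mu,\zeta\theta)\in\HH^1$ and
\begin{equation}\label{POT}
\iO\mu\zeta+\iG\theta\zeta=q(u,\zeta)+\iO F'(u)\zeta+\iG G'(u)\zeta .
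\end{equation}
Test functions supported in $\Om$ determine $\mu$, and the remaining ones then determine $\theta$. Let $\A$ be the set of all $u\in\K\cap C(\cO)$ that have local chemical potentials. For $u\in\A$ we define, on $P(u)$,
\[
\xi(u):=\sqrt{\mo(u)}\,\nabla\mu,\qquad \eta(u):=\sqrt{\mg(u)}\,\gG\theta,\qquad \sigma(u):=\sqrt{k(u)}\,(\beta\theta-\mu|_\Ga),
\]
and we extend these functions by zero. The mass fluxes are given, up to sign, by
\[
J_\Om(u):=\sqrt{\mo(u)}\,\xi(u),\qquad J_\Ga(u):=\sqrt{\mg(u)}\,\eta(u).
\]

\item As in \cite{GMS,KLLM}, we use the following consequence of the compactness of $H^1(\Om)\hookrightarrow\LL$. For every $\alpha>0$ there is $C_\alpha>0$ with
\begin{equation}\label{EHR}
\norm v_{\LL}^2\le\alpha\norm{\nabla v}_{L^2(\Om)}^2+C_\alpha\norm v_{H^{-1}(\Om)}^2\qquad\text{for all }v\in H^1(\Om).
\end{equation}
\end{enumerate}

The next three lemmas are proved in the appendix. The two parts of the first one are versions of results in \cite{LV} and \cite{MZ}, respectively.

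\begin{lemma}\label{LEM:TAN}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $M\in\{\Om,\Ga\}$, $X\in\X$ and $u,Xu\in H^1(M)$ with $|u|\le1$. Then
\[
\int_{M^+}\frac{(Xu)^2}{1-u^2}\le3|M|^{1/2}\norm{XXu}_{L^2(M)}.
\]
\item There is a finite set $\X_0\subset\X$ such that, whenever the right-hand side is finite,
\[
\norm u_{C^{0,1/4}(\cO)}\le C\Big(\norm u_{H^1(\Om)}+\sum_{X\in\X_0}\norm{Xu}_{H^1(\Om)}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LEM:TR}
Let $u\in H^2(\Om)$ satisfy $|u|<1$ a.e.\ in $\Om$ and a.e.\ on $\Ga$. Assume that $\artanh u\in L^2(\Ga)$ and $I(u):=\iO|\nabla u|^2/(1-u^2)<\infty$. Then, for every $\eps\in(0,\frac12)$,
\[
-C_\eps\big(1+\norm u_{H^2(\Om)}\big)\le\iG\artanh(u)\,\dn u\le\frac{I(u)}{(1-\eps)^2}+C_\eps\big(1+\norm u_{H^2(\Om)}\big),
\]
where $C_\eps$ depends only on $\eps$ and $\Om$.
\end{lemma}

\begin{lemma}\label{LEM:SEL}
Let $Y$ be a separable Hilbert space, let $(f_n)$ be bounded in $L^2(0,T;Y)$, and let $\Lambda_n\ge\norm{f_n}_Y^2$ be bounded in $L^1(0,T)$. Suppose that for a.e.\ $t$ there is $f(t)\in Y$ such that $f_n(t)\wto f(t)$ along every subsequence on which $\Lambda_n(t)$ is bounded. Then $f\in L^2(0,T;Y)$ and $f_n\wto f$ in $L^2(0,T;Y)$.
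\end{lemma}

All limits in this paper are identified by the following result. It requires no bound on the chemical potentials themselves.

\begin{prop}[Weak continuity of the fluxes]\label{PROP:CL}
Suppose that \eqref{A1}--\eqref{A3} hold. Let $(u_n)$ be bounded in $L^\infty(0,T;\Vk)\cap L^2(0,T;C^{0,1/4}(\cO))$, with $u_n(t)\in\A$ and $u_n(t)\to u(t)$ in $\LL$ for a.e.\ $t$. Assume that $\xi(u_n)$ and $\eta(u_n)$ are bounded in $L^2(Q_T)$ and $L^2(\Sigma_T)$, respectively. Then $u(t)\in\A$ for a.e.\ $t$ and, with the sets $Q^+$ and $\Sigma^+$ of the limit $u$,
\begin{alignat*}{3}
1_{Q^+}\xi(u_n)&\wto\xi(u),&\qquad J_\Om(u_n)&\wto J_\Om(u)&&\quad\text{in }L^2(Q_T),\\
1_{\Sigma^+}\eta(u_n)&\wto\eta(u),&\qquad J_\Ga(u_n)&\wto J_\Ga(u)&&\quad\text{in }L^2(\Sigma_T).
\end{alignat*}
If $\sigma(u_n)$ is bounded in $L^2(\Sigma_T)$ as well, then $1_{\Sigma^+}\sigma(u_n)\wto\sigma(u)$ in $L^2(\Sigma_T)$.
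\end{prop}

\begin{proof}
Set $\Lambda_n:=\norm{u_n}_{C^{0,1/4}(\cO)}^2+\norm{\xi(u_n)}_{L^2(\Om)}^2+\norm{\eta(u_n)}_{L^2(\Ga)}^2$. For the last assertion, we add $\norm{\sigma(u_n)}_{L^2(\Ga)}^2$. By Fatou's lemma, for a.e.\ $t$ there is a subsequence on which $\Lambda_n(t)$ is bounded. We fix such a $t$, which we suppress, and an arbitrary such subsequence. Along it, $u_n\to u$ uniformly on $\cO$ and weakly in $\Vk$.

Let $x\in P(u)$. Choose a small ball $B$ around $x$ such that $\overline B\cap\cO\subset P(u)$, the set $B\cap\Om$ is a Lipschitz domain, and $B\cap\Ga$ is empty or a Lipschitz domain in $\Ga$. For large $n$, the values of $u_n$ on $\overline B\cap\cO$ lie in a fixed compact subset of $(-1,1)$. On this set, $F'(u_n)$ and $G'(u_n)$ therefore converge uniformly and the mobilities are bounded below. In particular, $\nabla\mu_n$ is bounded in $L^2(B\cap\Om)$ and $\gG\theta_n$ is bounded in $L^2(B\cap\Ga)$.

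Taking $\zeta\in C_c^\infty(B\cap\Om)$ with $\iO\zeta=1$ in \eqref{POT} bounds $\iO\mu_n\zeta$. By Poincar\'e's inequality, $\mu_n$ is bounded in $H^1(B\cap\Om)$. If $B\cap\Ga\ne\emptyset$, we next take $\zeta$ supported in $B$ with $\iG\zeta=1$ and find that $\theta_n$ is bounded in $H^1(B\cap\Ga)$.

Every weak limit point $(\mu,\theta)$ satisfies \eqref{POT} for the function $u$ and all $\zeta$ supported in $B$. This determines it uniquely. Hence no further subsequence is needed, and the limits on different balls agree on their overlaps. A partition of unity shows that $u\in\A$. Moreover, $\xi(u_n)$, $\eta(u_n)$ and $\sigma(u_n)$ converge weakly in $L^2$ to $\xi(u)$, $\eta(u)$ and $\sigma(u)$ on compact subsets of $P(u)$. For those that are controlled by $\Lambda_n$, the weak convergence extends to all of $P(u)$.

Lemma~\ref{LEM:SEL} now gives the assertions on $\xi$, $\eta$ and $\sigma$. For $\omega\in L^2(Q_T;\R^d)$, the functions $\sqrt{\mo(u_n)}\,\omega$ converge strongly in $L^2(Q_T)$ to $\sqrt{\mo(u)}\,\omega$, which vanishes outside $Q^+$. This proves the convergence of $J_\Om(u_n)$, and the same argument applies to $J_\Ga(u_n)$.
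\end{proof}

\section{Existence of weak solutions}

\subsection{Weak solutions of the reaction rate dependent model}

We put $\chi_L:=1/L$ for $0<L<\infty$ and $\chi_0:=\chi_\infty:=0$.

\begin{defn}\label{DEF}
Let $L\in[0,\infty]$ and $u_0\in\K$. A function $u$ is a \emph{weak solution} of \eqref{SYS} if the following holds.
\begin{enumerate}[label=(\roman*)]
\item We have $u\in L^\infty(0,T;\Vk)\cap C([0,T];\LL)$, $u(0)=u_0$, $u(t)\in\K$ for all $t$, and
\[
Xu\in L^2(0,T;\Vk)\qquad\text{for all }X\in\X.
\]
\item We have $u(t)\in\A$ for a.e.\ $t$, with $\xi(u)\in L^2(Q_T)$ and $\eta(u)\in L^2(\Sigma_T)$. Moreover, $\sigma(u)\in L^2(\Sigma_T)$ if $0<L<\infty$, and $\sigma(u)=0$ if $L=0$.
\item With the exchange flux $j:=\chi_L\sqrt{k(u)}\,\sigma(u)$, the identity
\begin{equation}\label{WF}
\begin{aligned}
&\int_{Q_T}(u_0-u)\partial_tw+J_\Om(u)\cdot\nabla w\\
&\qquad+\int_{\Sigma_T}(u_0-u)\partial_tz+J_\Ga(u)\cdot\gG z+j\,(\beta z-w)=0
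\end{aligned}
\end{equation}
holds for all $w\in C^1(\overline{Q_T})$ and $z\in C^1(\overline{\Sigma_T})$ that vanish at $t=T$. If $L=0$, only pairs with $w|_{\Sigma_T}=\beta z$ are admitted.
\item For all $t\in[0,T]$,
\begin{equation}\label{EI}
E(u(t))+\int_0^t\norm{\xi(u)}_{L^2(\Om)}^2+\norm{\eta(u)}_{L^2(\Ga)}^2+\chi_L\norm{\sigma(u)}_{L^2(\Ga)}^2\le E(u_0),
\end{equation}
where the last term is omitted if $\chi_L=0$.
\end{enumerate}
\end{defn}

By \eqref{P2} and Lemma~\ref{LEM:TAN}(b), condition (i) implies
\[
u\in L^2\big(0,T;C^{0,1/4}(\cO)\cap H^2_{\rm loc}(\Om)\big),\qquad\text{and}\qquad u|_{\Sigma_T}\in L^2(0,T;H^2(\Ga))\ \text{ if }\kappa>0 .
\]
By \eqref{WF}, the mass $\beta\iO u+\iG u$ is conserved. If $L=\infty$, both integrals are conserved separately. If $|u(t)|<1$ on $\cO$ for a.e.\ $t$, then \eqref{POT} and \eqref{WF} form the usual weak formulation of \eqref{SYS}.

For $\eps\in(0,1)$ and $|r|\le1$ we will use the cut-off function
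\begin{equation}\label{CUT}
b_\eps(r):=\Big(\max\Big\{0,1-\frac{1-r^2}\eps\Big\}\Big)^2,\qquad |b_\eps'(r)|\le\frac4\eps\,1_{\{1-r^2<\eps\}} .
\end{equation}

\begin{remark}
If $\mo\in C^1([-1,1])$ and $\mo F''$ is bounded, then the bulk flux satisfies the identity used in \cite{EG}: for a.e.\ $t$ and all $\omega\in C_c^\infty(\Om;\R^d)$,
\[
\iO J_\Om(u)\cdot\omega=\iO\Delta u\,\Div\big(\mo(u)\omega\big)+(\mo F'')(u)\nabla u\cdot\omega .
\]
Indeed, $\mu=-\Delta u+F'(u)$ in $\Om^+$, so the identity holds with $(1-b_\eps(u))\omega$ in place of $\omega$. We can let $\eps\to0$ by dominated convergence, because $\mo b_\eps'$ is uniformly bounded and $\nabla u$, $\Delta u$ vanish a.e.\ outside $\Om^+$.
\end{remark}

\begin{thm}[Existence for $0<L<\infty$]\label{THM:EX}
Suppose that \eqref{A1}--\eqref{A4} hold. For every $L\in(0,\infty)$ and $u_0\in\K$, the system \eqref{SYS} has a weak solution $u$ such that
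\begin{equation}\label{UNI}
\norm{Xu}_{L^2(0,T;\Vk)}\le C_X\qquad\text{for all }X\in\X,
\end{equation}
with constants $C_X$ that do not depend on $L$.
\end{thm}

The time discretisation below differs from that of \cite{KLLM} in that the metric depends on the solution. The mobilities have to be evaluated at the new time level, since Step~3 compares the weights in the dissipation with the function whose derivatives are estimated.

\begin{proof}
In Steps 1--3, the constants $C$ are independent of $L$ and of the discretisation.

\step{Step 1: Implicit time discretisation.}
Let $\tau=T/N\le1$ with $N\in\mathbb N$. For $\tilde u\in\K$ we define an equivalent inner product on $\HH^1$ by
\begin{equation}\label{FORM}
\begin{aligned}
a_{\tilde u}\big((\mu,\theta),(w,z)\big):={}&\iO\mo(\tilde u)\nabla\mu\cdot\nabla w+\iG\mg(\tilde u)\gG\theta\cdot\gG z\\
&+\frac1L\iG k(\tilde u)(\beta\theta-\mu)(\beta z-w)+\tau(\mu,w)_{H^1(\Om)}+\tau(\theta,z)_{H^1(\Ga)} .
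\end{aligned}
\end{equation}
For $v\in\LL$, let $S_{\tilde u}v\in\HH^1$ be the solution of $a_{\tilde u}(S_{\tilde u}v,p)=-(v,p)_{\LL}$ for all $p\in\HH^1$. We set
\[
\norm v_{*,\tilde u}^2:=a_{\tilde u}(S_{\tilde u}v,S_{\tilde u}v)=-(v,S_{\tilde u}v)_{\LL}.
\]
The Robin term vanishes for $p=(w,0)$ with $w\in H^1_0(\Om)$. Therefore
\begin{equation}\label{HM1}
\norm v_{H^{-1}(\Om)}\le C\norm v_{*,\tilde u}\qquad\text{for all }v\in H^1(\Om).
\end{equation}

Let $u^0:=u_0$, and suppose that $u^{n-1}\in\K$ with $E(u^{n-1})\le E(u_0)$ is given. By \eqref{A2}, \eqref{EHR} and \eqref{HM1}, the functional
\[
\K\ni w\mapsto\frac1{2\tau}\norm{w-u^{n-1}}_{*,\tilde u}^2+E(w)
\]
is strictly convex for $\tau\le\tau_0$, where $\tau_0$ does not depend on $\tilde u$, $n$ or $L$. By the direct method, it has a unique minimiser $\mathcal T(\tilde u)$, and $E(\mathcal T(\tilde u))\le E(u^{n-1})$. Hence, for sufficiently large $R$, the map $\mathcal T$ sends $\{w\in\K:q(w)\le R\}$ into itself. This set is convex and compact in $\LL$.

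If $\tilde u_i\to\tilde u$ and $v_i\to v$ in $\LL$, then $S_{\tilde u_i}v_i\wto S_{\tilde u}v$ in $\HH^1$, and thus $\norm{v_i}_{*,\tilde u_i}\to\norm v_{*,\tilde u}$. By lower semicontinuity of $E$, every limit point of $\mathcal T(\tilde u_i)$ is a minimiser for $\tilde u$. So $\mathcal T$ is continuous, and Schauder's theorem provides a fixed point $u^n$.

We define $p^n=(\mu^n,\theta^n):=S_{u^n}\big((u^n-u^{n-1})/\tau\big)$. This means
\begin{equation}\label{DIS}
\Big(\frac{u^n-u^{n-1}}\tau,p\Big)_{\LL}+a_{u^n}(p^n,p)=0\qquad\text{for all }p\in\HH^1 .
\end{equation}
We compare $u^n$ with $u^n+\eps(w-u^n)$, use the convexity of $F_1$ and $G_1$, and let $\eps\to0$. This shows that $(u,\mu,\theta)=(u^n,\mu^n,\theta^n)$ satisfies
\begin{equation}\label{VI}
\begin{aligned}
&q(u,w-u)+\iO\big(F_1(w)-F_1(u)\big)+\iG\big(G_1(w)-G_1(u)\big)\\
&\qquad\ge\iO f(w-u)+\iG g(w-u)\qquad\text{for all }w\in\K,
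\end{aligned}
\end{equation}
where $f:=\mu-F_2'(u)$ and $g:=\theta-G_2'(u)$.

\step{Step 2: Energy estimate.}
Let $v:=u^n-u^{n-1}$. We take $w=u^{n-1}$ in \eqref{VI} and $p=p^n$ in \eqref{DIS} to obtain
\[
E(u^{n-1})-E(u^n)\ge\tau a_{u^n}(p^n,p^n)+\tfrac12q(v)-C\norm v_{\LL}^2\ge\tau(1-C\tau)\,a_{u^n}(p^n,p^n).
\]
The second inequality follows from \eqref{EHR}, \eqref{HM1} and $\norm v_{*,u^n}^2=\tau^2a_{u^n}(p^n,p^n)$.

Let $u_\tau$ and $p_\tau=(\mu_\tau,\theta_\tau)$ be equal to $u^n$ and $p^n$ on $((n-1)\tau,n\tau]$, and let $\bar u_\tau$ be the piecewise linear interpolant of the $u^n$. Then
\begin{equation}\label{DEN}
E(u_\tau(t))+(1-C\tau)\int_0^ta_{u_\tau}(p_\tau,p_\tau)\le E(u_0)\qquad\text{for }t\in(0,T].
\end{equation}
For small $\tau$ it follows that
\begin{equation}\label{DEN2}
\norm{u_\tau}_{L^\infty(0,T;\Vk)}+\norm{\partial_t\bar u_\tau}_{L^2(0,T;H^{-1}(\Om))}+\int_0^Ta_{u_\tau}(p_\tau,p_\tau)\le C .
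\end{equation}

\step{Step 3: Tangential estimate.}
Let $u\in\K$ and $(\mu,\theta)\in\HH^1$ satisfy \eqref{VI}, and put
\[
D:=\iO\mo(u)|\nabla\mu|^2+\iG\mg(u)|\gG\theta|^2 .
\]
We claim that $u|_\Ga\in H^1(\Ga)$ and that, for every $X\in\X$,
\begin{equation}\label{KEY}
\norm{Xu}_{\Vk}^2+\int_{\Om^+}\frac{(Xu)^2}{\mo(u)}+\int_{\Ga^+}\frac{(Xu)^2}{\mg(u)}\le C_X\big(1+q(u)+D\big).
\end{equation}

In this step, $C$ may depend on $X$. Let $\Phi_s$ be the flow of $X$. For $0<|s|\le1$ and a function $h$, we write $h_s:=h\circ\Phi_s$ and $\partial^sh:=(h_s-h)/s$. We test \eqref{VI} with
\[
w:=\frac12\Big(\frac{u+u_s}2+\frac{u+u_{-s}}2\Big)\in\K,\qquad w-u=\frac{v-v_{-s}}4,\qquad v:=u_s-u .
\]
Since $\Phi_s$ preserves $dx$ and $F_1$ is convex,
\[
\iO\big(F_1(u)-F_1(w)\big)\ge\iO R^F_s,\qquad R_s^F:=\frac{F_1(u)+F_1(u_s)}2-F_1\Big(\frac{u+u_s}2\Big)\ge0,
\]
and $\iO f(v-v_{-s})=-\iO(f_s-f)v$. Since $\Phi_s$ also preserves $d\Ga$, the same relations hold on $\Ga$ for $G_1$ and $g$, with a function $R^G_s\ge0$.

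The form $q_s(h,\tilde h):=q(h_{-s},\tilde h_{-s})$ satisfies $|(q_s-q)(h,\tilde h)|\le C|s|\,q(h)^{1/2}q(\tilde h)^{1/2}$ by a change of variables. Moreover,
\[
q(u,v-v_{-s})=q(u,v)-q_s(u_s,v)=-q(v)-(q_s-q)(u_s,v).
\]
We insert these relations into \eqref{VI}, multiply by $4/s^2$, and use the Lipschitz continuity of $F_2'$ and $G_2'$. This gives
\begin{align*}
q(\partial^su)+\frac4{s^2}\Big(\iO R_s^F+\iG R_s^G\Big)
&\le Cq(u)^{1/2}q(\partial^su)^{1/2}+C\norm{\partial^su}_{\LL}^2\\
&\quad+\iO\partial^s\mu\,\partial^su+\iG\partial^s\theta\,\partial^su .
\end{align*}
By \eqref{EHR} and $\norm{\partial^su}_{L^2(\Om)}\le C\norm{\nabla u}_{L^2(\Om)}$, the first two terms on the right are at most $\frac12q(\partial^su)+Cq(u)$. Furthermore, $(\partial^s\mu,\partial^s\theta)\to(X\mu,X\theta)$ in $\LL$ as $s\to0$. Hence $\partial^su$ is bounded in $\Vk$, and it converges to $Xu$ weakly in $\Vk$ and strongly in $\LL$. In particular, the trace of $Xu$ is the derivative of $u|_\Ga$ along $X$. Taking $X=X_{ij}$, we see that $u|_\Ga\in H^1(\Ga)$ also if $\kappa=0$.

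Along a sequence $s\to0$, we have $R_s^F/s^2\to F_1''(u)(Xu)^2/8$ a.e.\ in $\Om^+$, and likewise on $\Ga^+$. Fatou's lemma yields
\begin{equation}\label{SEST}
\begin{aligned}
Z&:=q(Xu)+\int_{\Om^+}F_1''(u)(Xu)^2+\int_{\Ga^+}G_1''(u)(Xu)^2\\
&\le Cq(u)+2\iO X\mu\,Xu+2\iG X\theta\,Xu<\infty .
\end{aligned}
\end{equation}
Let $W$ be the sum of the two integrals in \eqref{KEY}. We use \eqref{A4} and apply Lemma~\ref{LEM:TAN}(a) in $\Om$ and, if $\kappa>0$, on $\Ga$. This gives $W\le C(Z^{1/2}+Z)\le C(1+Z)$. Since $Xu=0$ a.e.\ in $\Om\setminus\Om^+$ and a.e.\ on $\Ga\setminus\Ga^+$, the Cauchy--Schwarz inequality in \eqref{SEST} leads to
\[
Z\le Cq(u)+CD^{1/2}W^{1/2}\le Cq(u)+CD^{1/2}(1+Z)^{1/2}.
\]
Young's inequality now proves \eqref{KEY}.

We apply \eqref{KEY} at every time level. By \eqref{DEN2}, \eqref{A3} and \eqref{P2},
\begin{equation}\label{UT}
\norm{Xu_\tau}_{L^2(0,T;\Vk)}\le C_X\quad(X\in\X),\qquad
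\int_{\Sigma_T\cap\{|u_\tau|<1\}}\frac{|\gG u_\tau|^2}{1-u_\tau^2}\le C .
\end{equation}
The rest of the proof uses \eqref{A4} only through \eqref{UT}.

\step{Step 4: Passage to the limit.}
By Lemma~\ref{LEM:TAN}(b), the functions $u_\tau$ are bounded in $L^2(0,T;C^{0,1/4}(\cO))$. In particular, $u^n$ is continuous for $n\ge1$. If $\zeta$ is smooth and supported in $P(u^n)$, we may thus take $w=u^n\pm\eps\zeta$ in \eqref{VI} for small $\eps$. It follows that $u^n\in\A$, and that its local chemical potentials are the restrictions of $\mu^n$ and $\theta^n$.

By \eqref{DEN2}, \eqref{EHR} and the Arzel\`a--Ascoli theorem, a subsequence of $\bar u_\tau$ converges to some $u$ in $C([0,T];\LL)$. Since $\norm{u_\tau(t)-\bar u_\tau(t)}_{H^{-1}(\Om)}\le C\sqrt\tau$, we also have $u_\tau(t)\to u(t)$ in $\LL$, uniformly in $t$. Condition (i) and \eqref{UNI} follow by weak lower semicontinuity. The same argument, applied with the denominator $1+\eps-u_\tau^2$ and followed by $\eps\to0$, gives
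\begin{equation}\label{FIS}
u|_{\Sigma_T}\in L^2(0,T;H^1(\Ga)),\qquad\int_{\Sigma^+}\frac{|\gG u|^2}{1-u^2}<\infty .
\end{equation}
By \eqref{DEN2}, Proposition~\ref{PROP:CL} applies, including its last assertion. This proves (ii), and \eqref{DEN} yields \eqref{EI}.

The functions $j_\tau:=k(u_\tau)(\beta\theta_\tau-\mu_\tau)/L$ are bounded in $L^2(\Sigma_T)$. Let $\hat\jmath$ be the weak limit of a subsequence. We have $j_\tau=\sqrt{k(u_\tau)}\,\sigma(u_\tau)/L$ wherever $|u_\tau|<1$, and the measure of $\Sigma^+\cap\{|u_\tau|=1\}$ tends to zero. Hence
\begin{equation}\label{JP}
\hat\jmath=\tfrac1L\sqrt{k(u)}\,\sigma(u)\qquad\text{a.e.\ on }\Sigma^+ .
\end{equation}
As the mobilities vanish at $\pm1$, the fluxes in \eqref{DIS} are $J_\Om(u_\tau)$ and $J_\Ga(u_\tau)$. Moreover, $\norm{\tau p_\tau}_{L^2(0,T;\HH^1)}\le C\sqrt\tau$. Passing to the limit in \eqref{DIS}, we obtain \eqref{WF} with $\hat\jmath$ in place of $j$.

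\step{Step 5: No exchange through the pure phases.}
It remains to show that $\hat\jmath=0$ a.e.\ on $\Sigma_T\setminus\Sigma^+$. The choice $w=0$ in \eqref{WF} shows that $\partial_t(u|_{\Sigma_T})=\Div_\Ga J_\Ga(u)-\beta\hat\jmath$ belongs to $L^2(0,T;H^1(\Ga)')$. By \eqref{FIS}, we may test this equation with $b_\eps(u)z$, where $z\in C_c^1(\Ga\times(0,T))$. With $B_\eps(r):=\int_0^rb_\eps$, the chain rule gives
\[
\beta\int_{\Sigma_T}\hat\jmath\,b_\eps(u)z=\int_{\Sigma_T}B_\eps(u)\partial_tz-b_\eps(u)J_\Ga(u)\cdot\gG z-z\,b_\eps'(u)J_\Ga(u)\cdot\gG u .
\]
As $\eps\to0$, the functions $b_\eps(u)$ converge boundedly to the indicator function of $\Sigma_T\setminus\Sigma^+$, where $J_\Ga(u)$ vanishes. Also, $|B_\eps|\le\eps$. Finally, by \eqref{A3} and \eqref{CUT},
\[
|b_\eps'(u)J_\Ga(u)\cdot\gG u|\le C|\eta(u)|\,\frac{|\gG u|}{\sqrt{1-u^2}}\,1_{\{0<1-u^2<\eps\}},
\]
and this tends to zero in $L^1(\Sigma_T)$ by \eqref{FIS}. Thus $\int_{\Sigma_T\setminus\Sigma^+}\hat\jmath\,z=0$ for all $z$. Together with \eqref{JP}, this shows $\hat\jmath=j$ and completes the proof.
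\end{proof}

\subsection{Improved regularity and stronger degeneracies}

If the reaction rate is bounded below, the dissipation controls $\beta\theta-\mu$ in $L^2(\Sigma_T)$. The trace of $\mu$ in \eqref{OBS} can then be replaced by $\beta\theta$, for which an equation on $\Ga$ is available.

\begin{thm}[$H^2$-regularity up to the boundary]\label{THM:REG}
Suppose that \eqref{A1}--\eqref{A3} hold with $\kappa>0$, $\beta>0$ and $\min k>0$. Let $u_0\in\K$ and $L\in(0,\infty)$, and assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \eqref{A4} holds, $F_1=\vartheta_\Om\Psi$ and $G_1=\vartheta_\Ga\Psi$ with $\vartheta_\Om,\vartheta_\Ga>0$.
\item $F_1=G_1=0$, $\mg=\gamma\mo$ for some $\gamma>0$, and $\iO H(u_0)+\iG H(u_0)<\infty$. Here $H:[-1,1]\to[0,\infty]$ is given by $H''=1/\mo$ and $H(0)=H'(0)=0$.
\end{enumerate}
Then \eqref{SYS} has a weak solution with
\begin{equation}\label{H2}
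\norm u_{L^2(0,T;\HH^2)}^2\le C(1+L),
\end{equation}
where $C$ does not depend on $L$. In case \textup{(a)} we also have
\begin{equation}\label{H2F}
\int_{Q^+}\frac{|\nabla u|^2}{1-u^2}\le C(1+L)\qquad\text{and}\qquad\dn u=0\ \text{ a.e.\ on }\Sigma_T\setminus\Sigma^+ .
\end{equation}
\end{thm}

Case (b) does not require \eqref{A4}. It includes $\mo(r)=(1-r^2)^\alpha$ for every $\alpha\ge1$.

\begin{proof}
We use the discrete solutions from Steps~1 and~2 above. In case (b), we multiply the last term of \eqref{FORM} by $\gamma$, which does not affect the arguments. We fix $n\ge1$ and abbreviate
\[
(u,\mu,\theta):=(u^n,\mu^n,\theta^n),\qquad e:=\beta\theta-\mu|_\Ga,\qquad\nu:=\dn u .
\]
By \eqref{DEN2},
\begin{equation}\label{EBD}
\norm{\beta\theta_\tau-\mu_\tau}_{L^2(\Sigma_T)}^2\le CL .
\end{equation}

\step{Step 1: The discrete solutions belong to $\HH^2$.}
In case (a), let $\varphi:=\Psi'=\artanh$. In case (b), let $\varphi$ be the subdifferential of the indicator function of $[-1,1]$, and put $\vartheta_\Om=\vartheta_\Ga:=1$. Let $\varphi_\delta$ be the Yosida approximation of $\varphi$, and let $y_\delta\in\Vk$ solve the strongly monotone problem
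\[
q(y_\delta,\zeta)+\iO\big(y_\delta-u+\vartheta_\Om\varphi_\delta(y_\delta)\big)\zeta+\iG\vartheta_\Ga\varphi_\delta(y_\delta)\zeta=\iO f\zeta+\iG g\zeta\qquad(\zeta\in\Vk).
\]
Testing with $y_\delta$ and $\varphi_\delta(y_\delta)$ bounds both functions in $\LL$, uniformly in $\delta$.

We recall the linear regularity theory for $\kappa>0$ (see, e.g., \cite{KLiu}): if $y\in\Vk$ and $q(y,\cdot)=(h,\cdot)_{\LL}$ with $h\in\LL$, then $\norm y_{\HH^2}\le C(\norm h_{\LL}+\norm y_{\LL})$. So $y_\delta$ is bounded in $\HH^2$. By maximal monotonicity, a weak limit $y$ solves the same problem with $\varphi_\delta(y_\delta)$ replaced by a pair $(\lambda,\lambda_\Ga)\in\LL$ with values in $\varphi(y)$. Hence $y$ minimises the strictly convex functional
\[
\K\ni w\mapsto\tfrac12q(w)+\iO\big(\tfrac12(w-u)^2+F_1(w)-fw\big)+\iG\big(G_1(w)-gw\big).
\]
By \eqref{VI}, the minimiser is $u$. We conclude that $u\in\HH^2$ and
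\begin{equation}\label{STR}
\mu=-\Delta u+\vartheta_\Om\lambda+F_2'(u),\qquad\theta=-\kappa\LB u+\nu+\vartheta_\Ga\lambda_\Ga+G_2'(u),
\end{equation}
with $\lambda\in\varphi(u)$ a.e.\ in $\Om$ and $\lambda_\Ga\in\varphi(u)$ a.e.\ on $\Ga$. Elliptic regularity on $\Ga$ and for the Dirichlet problem in $\Om$ gives
\begin{equation}\label{ELL}
\norm u_{\HH^2}\le C\big(1+\norm{\Delta u}_{L^2(\Om)}+\norm{\LB u}_{L^2(\Ga)}\big).
\end{equation}

\step{Step 2: Case \textup{(a)}.}
Integrating by parts with truncations of $\varphi(u)$ and using monotone convergence, we obtain
\[
I(u)=-\iO\varphi(u)\Delta u+\iG\varphi(u)\nu<\infty .
\]
We multiply the first equation in \eqref{STR} by $-\Delta u$ and integrate by parts. On $\Ga$ we insert $\mu=\beta\theta-e$ and the second equation in \eqref{STR}. The result is
\begin{align*}
&\norm{\Delta u}_{L^2(\Om)}^2+\beta\norm\nu_{L^2(\Ga)}^2+\vartheta_\Om I(u)+(\beta\vartheta_\Ga-\vartheta_\Om)\iG\varphi(u)\nu\\
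&\qquad=\iO\nabla\mu\cdot\nabla u-F_2''(u)|\nabla u|^2+\iG\big(\beta\kappa\LB u-\beta G_2'(u)+F_2'(u)+e\big)\nu .
\end{align*}
If $\beta\vartheta_\Ga\ge\vartheta_\Om$, we use the lower bound in Lemma~\ref{LEM:TR}. Otherwise we use the upper bound with a small $\eps$. In both cases,
\[
\vartheta_\Om I(u)+(\beta\vartheta_\Ga-\vartheta_\Om)\iG\varphi(u)\nu\ge\tfrac12\min\{\vartheta_\Om,\beta\vartheta_\Ga\}\,I(u)-C\big(1+\norm u_{H^2(\Om)}\big).
\]
By \eqref{A4}, we have $\iO\nabla\mu\cdot\nabla u\le CD^{1/2}I(u)^{1/2}$. By \eqref{KEY} and \eqref{DEN2}, we have $\norm{\LB u}_{L^2(\Ga)}^2\le C(1+D)$. Hence \eqref{ELL} and Young's inequality give
\[
\norm u_{\HH^2}^2+I(u)\le C\big(1+D+\norm e_{L^2(\Ga)}^2\big).
\]
We multiply by $\tau$, sum over $n$, and use \eqref{DEN2} and \eqref{EBD}. In the limit $\tau\to0$ we obtain \eqref{H2} and the estimate in \eqref{H2F}.

For a.e.\ $(x,t)\in\Sigma_T$, the function $s\mapsto u(x-s\n(x),t)$ is of class $H^2$, and thus $C^1$, for small $s\ge0$. Moreover, the integrand in \eqref{H2F} is integrable along this segment. If $|u(x,t)|=1$ and $\dn u(x,t)\neq0$, the integrand would be bounded below by a positive multiple of $1/s$. This proves the second part of \eqref{H2F}.

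\step{Step 3: Case \textup{(b)}.}
Let $H_\tau''=1/(\mo+\tau)$ with $H_\tau(0)=H_\tau'(0)=0$. Then $0\le H_\tau\le H$ and $\tau|H_\tau'|\le1$. We test \eqref{DIS} with $p=(\beta H_\tau'(u),H_\tau'(u))$, for which the Robin term vanishes. With $\mathcal E^n:=\beta\iO H_\tau(u^n)+\iG H_\tau(u^n)$, convexity yields
\[
\frac{\mathcal E^n-\mathcal E^{n-1}}\tau+\mathcal B+\tau\beta\iO\mu H_\tau'(u)+\tau\gamma\iG\theta H_\tau'(u)\le0,
\]
where
\[
\mathcal B:=\beta\iO\nabla\mu\cdot\nabla u+\gamma\iG\gG\theta\cdot\gG u
=-\beta\iO\mu\Delta u+\iG\theta\,(\beta^2\nu-\gamma\LB u)-\beta\iG e\nu .
\]
The multipliers $\lambda$ and $\lambda_\Ga$ vanish where $|u|<1$, and they have the sign of $u$. Second derivatives vanish a.e.\ on level sets, and $u\nu\ge0$ a.e.\ on $\Ga\setminus\Ga^+$. Therefore
\[
\lambda\Delta u=0,\qquad\lambda_\Ga\LB u=0,\qquad\lambda_\Ga\nu\ge0,\qquad\lambda H_\tau'(u)\ge0,\qquad\lambda_\Ga H_\tau'(u)\ge0 .
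\]
By \eqref{STR}, the two terms containing $H_\tau'$ are at least $-C(1+\norm u_{\HH^2})$, and
\[
\mathcal B\ge\beta\norm{\Delta u}_{L^2(\Om)}^2+\gamma\kappa\norm{\LB u}_{L^2(\Ga)}^2-C\big(1+\norm\nu_{L^2(\Ga)}+\norm e_{L^2(\Ga)}\big)\norm u_{\HH^2}.
\]
The trace inequality and \eqref{DEN2} give $\norm\nu_{L^2(\Ga)}^2\le C\norm u_{H^1(\Om)}\norm u_{H^2(\Om)}\le C\norm u_{\HH^2}$. With \eqref{ELL} we arrive at
\[
\frac{\mathcal E^n-\mathcal E^{n-1}}\tau+c\norm{u^n}_{\HH^2}^2\le C\big(1+\norm e_{L^2(\Ga)}^2\big)
\]
for some $c>0$. Summation and \eqref{EBD} prove \eqref{H2} for $u_\tau$. By Lemma~\ref{LEM:TAN}(a) on $\Ga$, this implies \eqref{UT}, with constants that now depend on $L$. Steps~4 and~5 of the proof of Theorem~\ref{THM:EX} then provide a weak solution that satisfies \eqref{H2}.
\end{proof}

\section{Asymptotic limits}

We now construct solutions of the LW model and the GMS model by letting the reaction rate tend to zero and to infinity.

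\paragraph{Uniform estimates.}
Suppose that \eqref{A1}--\eqref{A3} hold. Let $u_n$ be weak solutions with parameters $L_n\in(0,\infty)$ and a common initial datum $u_0\in\K$, and assume that they satisfy \eqref{UNI} with constants independent of $n$. By \eqref{EI} and Lemma~\ref{LEM:TAN}(b),
\begin{equation}\label{UL}
\begin{aligned}
\norm{u_n}_{L^\infty(0,T;\Vk)}+\norm{u_n}_{L^2(0,T;C^{0,1/4}(\cO))}&\le C,\\
\norm{\xi(u_n)}_{L^2(Q_T)}+\norm{\eta(u_n)}_{L^2(\Sigma_T)}+L_n^{-1/2}\norm{\sigma(u_n)}_{L^2(\Sigma_T)}&\le C .
\end{aligned}
\end{equation}
Moreover, $\partial_tu_n=\Div J_\Om(u_n)$ is bounded in $L^2(0,T;H^{-1}(\Om))$. By \eqref{EHR}, the Arzel\`a--Ascoli theorem and Proposition~\ref{PROP:CL}, there are a subsequence and a function $u$, with $u(t)\in\A$ for a.e.\ $t$, such that
\begin{equation}\label{CONV}
\begin{aligned}
u_n&\to u&&\text{in }C([0,T];\LL)\text{ and weakly-$*$ in }L^\infty(0,T;\Vk),\\
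Xu_n&\wto Xu&&\text{in }L^2(0,T;\Vk)\text{ for all }X\in\X,\\
J_\Om(u_n)&\wto J_\Om(u)&&\text{in }L^2(Q_T),\\
J_\Ga(u_n)&\wto J_\Ga(u)&&\text{in }L^2(\Sigma_T).
\end{aligned}
\end{equation}
The limit satisfies Definition~\ref{DEF}(i) and \eqref{UNI}. By the weak convergence of $1_{Q^+}\xi(u_n)$ and $1_{\Sigma^+}\eta(u_n)$, it also satisfies \eqref{EI} without the reaction term.

\subsection{The LW model as the limit $L\to\infty$}

\begin{thm}[Existence for the LW model]\label{THM:LW}
Suppose that \eqref{A1}--\eqref{A4} hold and let $u_0\in\K$. Let $L_n\to\infty$, and let $u_n$ be corresponding solutions from Theorem~\ref{THM:EX}, with exchange fluxes $j_n$. Then
\[
\norm{j_n}_{L^2(\Sigma_T)}\le\frac C{\sqrt{L_n}},
\]
and a subsequence converges in the sense of \eqref{CONV} to a weak solution of \eqref{SYS} with $L=\infty$.
\end{thm}

\begin{proof}
The bound on $j_n=\sqrt{k(u_n)}\,\sigma(u_n)/L_n$ follows from \eqref{UL}. Together with \eqref{CONV}, it allows us to pass to the limit in \eqref{WF} for all pairs $(w,z)$. The other conditions of Definition~\ref{DEF} were verified above.
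\end{proof}

The next result shows that there is no analogue of \eqref{H2} for $L=\infty$ with a constant that depends only on the energy. Adding the entropy does not help, since for $\mo(r)=1-r^2$ the function $H=\Psi$ is bounded.

\begin{prop}[Failure of the $H^2$-estimate]\label{PROP:CE}
Let $\Om$ be the unit ball and $F=G=\Psi$. For all mobilities and all $\kappa\ge0$, the LW model has smooth stationary solutions $u_a$, $0<a<\frac12$, with $\max|u_a|<1$ and
\[
E(u_a)\le C,\qquad\norm{1-u_a}_{H^2(\Om)}\ge\frac ca,
\]
where $c,C>0$ do not depend on $a$.
\end{prop}

\begin{proof}
Let $u_a$ minimise $\iO\frac12|\nabla w|^2+\Psi(w)+a^{-3}(1-w)$ among all $w\in H^1(\Om)$ with $|w|\le1$ and $w|_\Ga=1-a$. The minimiser is unique and therefore radial. By truncation, its values lie between $1-a$ and $\tanh(a^{-3})$. So it is a smooth solution of $-\Delta u_a+\Psi'(u_a)=a^{-3}$. Thus $\mu$ is constant, and $\theta$ is constant by symmetry. Hence $u_a$ is a stationary solution for $L=\infty$.

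Comparison with $w=1-a\max\{0,1-(1-|x|)/a^2\}$ gives $\norm{\nabla u_a}_{L^2(\Om)}\le C$ and $\norm{1-u_a}_{L^1(\Om)}\le Ca^3$. In particular, $E(u_a)\le C$. By the trace theorem and interpolation,
\[
a|\Ga|\le C\norm{1-u_a}_{W^{1,1}(\Om)}\le C\norm{1-u_a}_{L^1(\Om)}^{1/2}\norm{1-u_a}_{W^{2,1}(\Om)}^{1/2}\le Ca^{3/2}\norm{1-u_a}_{H^2(\Om)}^{1/2}.\qedhere
\]
\end{proof}

\subsection{The GMS model as the limit $L\to0$}

\begin{thm}[Existence for the GMS model]\label{THM:GMS}
Let $u_0\in\K$ and $L_n\to0$. Suppose that the assumptions of Theorem~\ref{THM:EX} or of Theorem~\ref{THM:REG} hold, and let $u_n$ be solutions provided by that theorem. Then
\[
\norm{\sigma(u_n)}_{L^2(\Sigma_T)}\le C\sqrt{L_n},
\]
and a subsequence converges in the sense of \eqref{CONV} to a weak solution $u$ of \eqref{SYS} with $L=0$. In particular, $\mu=\beta\theta$ a.e.\ on $\Sigma^+$.

For the solutions of Theorem~\ref{THM:REG}, the limit belongs to $L^2(0,T;\HH^2)$, and in case \textup{(a)} it satisfies \eqref{H2F} with $L=0$.
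\end{thm}

\begin{proof}
In both situations, \eqref{UNI} holds uniformly in $n$; in the second one this follows from \eqref{H2}. So \eqref{UL} and \eqref{CONV} are available. As $\sigma(u_n)\to0$ in $L^2(\Sigma_T)$, the last assertion of Proposition~\ref{PROP:CL} gives $\sigma(u)=0$. For pairs with $w|_{\Sigma_T}=\beta z$, the exchange flux does not appear in \eqref{WF}, and we can pass to the limit by \eqref{CONV}. The additional estimates follow by weak lower semicontinuity. The condition on $\dn u$ is then obtained as at the end of Step~2 in the proof of Theorem~\ref{THM:REG}.
\end{proof}

\begin{remark}
The GMS model does not contain $k$, so the condition $\min k>0$ is no restriction for it. One case that our results leave open is the LW model with smooth potentials and mobilities that vanish faster than $1-r^2$. There, \eqref{A4} fails and the bound \eqref{H2} is lost as $L\to\infty$.
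\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{LEM:TAN}]
(a) For $\eps>0$ let $h(r):=1+\eps-r^2$ and $\psi(r):=\int_0^rh^{-2}$. Since $(r/h)'\ge h^{-2}$, we have $|\psi|\le1/h$ on $[-1,1]$. As $H^1(M)\subset L^6(M)$, the function $\psi(u)(Xu)^3$ belongs to $W^{1,1}(M)$. Its derivative along $X\in\X$ has integral zero. Hence
\[
\int_M\frac{(Xu)^4}{h(u)^2}=-3\int_M\psi(u)(Xu)^2XXu\le3\Big(\int_M\frac{(Xu)^4}{h(u)^2}\Big)^{1/2}\norm{XXu}_{L^2(M)} .
\]
The claim follows from the Cauchy--Schwarz inequality and $\eps\to0$.

(b) Fix a thin collar of $\Ga$. By \eqref{P2}, finitely many fields in $\X$ control the $H^2$-norm away from $\Ga$, where Sobolev's embedding applies. In the collar we use local coordinates $(y,s)\in\R^{d-1}\times[0,\infty)$ with $s=\varrho$. The fields $\partial_{y_l}$ are combinations of the $X_{ij}$ with smooth coefficients. After a cut-off and an even reflection in $s$, we obtain a function $w$ on $\R^d$ for which $\norm w_{H^1}+\norm{\nabla_yw}_{H^1}$ is bounded by the right-hand side of the assertion. With the Fourier variable $\omega=(\omega',\omega_d)$,
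\[
\int_{\R^d}(1+|\omega|)^{1/4}|\hat w|\,d\omega\le C\big(\norm w_{H^1}+\norm{\nabla_yw}_{H^1}\big)\Big(\int_{\R^d}\frac{d\omega}{(1+|\omega|)^{3/2}(1+|\omega'|)^2}\Big)^{1/2}.
\]
The last integral is at most $C\int_{\R^{d-1}}(1+|\omega'|)^{-5/2}d\omega'$, which is finite for $d\le3$. The left-hand side controls $\norm w_{C^{0,1/4}(\R^d)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:TR}]
Write $\varphi:=\artanh$, and note that $\varphi(r)\le C(1-r)^{-1/3}$. Choose $\ell>0$ such that $(x,s)\mapsto x-s\n(x)$ is a diffeomorphism from $\Ga\times(0,\ell)$ onto a subset of $\Om$, with Jacobian at least $1-\eps$. For a.e.\ $x\in\Ga$, the function $w(s):=u(x-s\n(x))$ belongs to $H^2(0,\ell)$, and
\[
|w(0)|<1,\qquad w'(0)=-\nu:=-\dn u(x),\qquad\int_0^\ell\varphi'(w)|w'|^2\,ds<\infty .
\]
By symmetry we may assume $w(0)\ge0$, and only the case $\nu\ne0$ needs attention.

Put $A:=1+\norm{w''}_{L^2(0,\ell)}$. Then $|w'(s)+\nu|\le A\sqrt s$, and $|w|\le1$ implies $|\nu|\le C_\ell A$. For a small constant $c=c(\eps,\ell)>0$, the number $s_0:=c\nu^2/A^2$ therefore satisfies $s_0\le\ell$, and $|w'+\nu|\le\eps|\nu|$ on $[0,s_0]$. On this interval $w$ is monotone and changes by at least $h:=|\nu|s_0/2$. Note that $|\nu|h^{-1/3}\le C_\eps A^{2/3}$.

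If $\nu<0$, then $w$ increases, so that $w(0)\le1-h$ and
\[
-C_\eps A^{2/3}\le\nu\varphi(w(0))\le0 .
\]
If $\nu>0$, then $w(s_0)\le1-h$ and
\[
0\le\nu\varphi(w(0))=\nu\varphi(w(s_0))+\nu\int_0^{s_0}\varphi'(w)|w'|\,ds\le C_\eps A^{2/3}+\frac1{1-\eps}\int_0^\ell\varphi'(w)|w'|^2\,ds .
\]
We integrate over $\Ga$ and use $\varphi'(r)=1/(1-r^2)$ and $\iG A^{2/3}\le C(1+\norm u_{H^2(\Om)})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:SEL}]
By Fatou's lemma, $\Lambda:=\liminf_n\Lambda_n$ is integrable. Let $n_i(t)$ be the $i$-th index $n$ with $\Lambda_n(t)\le\Lambda(t)+1$. These indices are measurable in $t$, and $f_{n_i(t)}(t)\wto f(t)$ for a.e.\ $t$. Thus $f$ is weakly measurable, and it is strongly measurable because $Y$ is separable. Moreover, $\norm f_Y^2\le\Lambda+1$, so that $f\in L^2(0,T;Y)$.

Let $g\in L^\infty(0,T;Y)$ and $R>0$. By assumption, $1_{\{\Lambda_n\le R\}}(f_n-f,g)_Y\to0$ a.e.\ in $(0,T)$. The integral of this function tends to zero by dominated convergence. The set $\{\Lambda_n>R\}$ has measure at most $C/R$, and so
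\[
\limsup_{n\to\infty}\Big|\int_0^T(f_n-f,g)_Y\,dt\Big|\le CR^{-1/2}\norm g_{L^\infty(0,T;Y)}.
\]
We let $R\to\infty$ and use the density of $L^\infty(0,T;Y)$ in $L^2(0,T;Y)$.
\end{proof}

\end{document}
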